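\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fan}{\mathcal{F}(\B_\circ)}
\newcommand{\TC}{\mathbb{TC}\big(\Fan\big)}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\big\{ #1 \;\big|\; #2 \big\}}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\underline{\textit{#1.}}}

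\title[Minimal relations between $\b{g}$-vectors via rank two faces]{Generalized associahedra and minimal relations \\ between $\b{g}$-vectors via rank two faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon: for any initial seed of any finite type cluster algebra, the non-initial mesh relations are the minimal relations between $\b{g}$-vectors, so that the polytopal realizations of the $\b{g}$-vector fan form a simplicial cone. We split every other wall relation along a rank two face, and the logarithms of the cluster variables show that this splitting terminates. The argument uses neither categorification nor folding, and does not assume that the fan is polytopal.
\end{abstract}

\maketitle

\section*{Introduction}

Generalized associahedra are the simple polytopes dual to the cluster complexes of the finite type cluster algebras of S.~Fomin and A.~Zelevinsky~\cite{FZ03}. Each initial seed turns the cluster complex into a fan, whose rays are spanned by the $\b{g}$-vectors. This fan was shown to be polytopal by F.~Chapoton, S.~Fomin and A.~Zelevinsky~\cite{CFZ02} for bipartite seeds, by C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT11} for acyclic seeds, and by C.~Hohlweg, V.~Pilaud and S.~Stella~\cite{HPS18} in general.

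In their study of scattering amplitudes, N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan~\cite{ABHY18} obtained the classical associahedron by cutting a positive orthant with deformed mesh equations. V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas and E.~Y\i ld\i r\i m~\cite{BCDMTY} extended this construction to simply-laced acyclic seeds. A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPPP23} then proved that it works for every seed of every finite type, and that it gives all polytopal realizations of the fan. The heart of their theorem is that the mesh relations positively span the linear dependences attached to all walls of the fan. They prove it by passing to cluster categories of valued quivers, for which they establish an analogue of M.~Auslander's theorem on Grothendieck groups. The other proofs that we know also rest on representation theory. V.~Bazier-Matte's thesis treats all simply-laced seeds (see the introduction of~\cite{BCDMTY}), and N.~Arkani-Hamed, S.~He and T.~Lam~\cite[Thm.~6.1]{AHL21} deduce the case of multiply-laced acyclic seeds from~\cite{BCDMTY} by folding.

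\medskip
In this paper, we prove the theorem directly from the mutation rules, in three steps.

\begin{itemize}
\item \textbf{Splitting.} If a wall relation is not a non-initial mesh relation, then it misses a variable that appears in the exchange relation. This variable determines a rank two face, along which the wall relation is a sum of at least two others.

\smallskip
\item \textbf{Termination.} Set the initial variables to~$1$. An exchange relation $xx' = M_+ + M_-$ gives $\log x + \log x' > \log M_\pm$. Hence one linear form is positive on all wall relations, and the splitting has to stop.

\smallskip
\item \textbf{Counting.} At most one mesh relation ends at each variable. This leaves just enough non-initial mesh relations to form a basis of all relations.
\end{itemize}

\smallskip
\noindent
Our inputs are the existence of the $\b{g}$-vector fan, the signed recursion for $\b{g}$-vectors, and the wall-crossing criterion for polytopality. They are standard, and belong to the background of~\cite{PPPP23} as well. Three short lemmas replace the categorical part of that proof, and the polytopality of the fan comes out as a consequence. The separate results of~\cite{PPPP23} on gentle algebras and on Grothendieck groups of general triangulated and extriangulated categories are not considered here.

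\medskip
Several ingredients come from earlier work. The passage from relations to polytopes through P.~McMullen's type cone~\cite{McM73} and the use of a dimension count are taken from~\cite{PPPP23}, where a different recursive splitting, based on strings, is also used for gentle algebras. Our splitting identity is an instance of the classical equations satisfied by the edge lengths of a polygonal face~\cite{McM96},~\cite[Sect.~15]{PRW08}. The inequalities that we verify for logarithms are those imposed on height vectors in~\cite{HPS18}. Finally, the uniqueness statements of Lemma~\ref{lem:uniqueness} are known from the root system description of exchange relations~\cite{FZ03},~\cite[Sect.~12]{FZ07}, and we include a direct proof. What we have not found in the literature is that a single rank two face splits any non-mesh relation, and that logarithms turn this into an induction.

\section*{Structure of the paper: main result and logical dependencies}

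Fix a finite type seed~$(\B_\circ, \X_\circ)$ of rank~$n$. Let~$\V$ be the set of its $N$ cluster variables, $\Fan$ its $\b{g}$-vector fan, and~$(\b{f}_x)_{x \in \V}$ the standard basis of~$\R^\V$. Let~$\M$ be the set of pairs of variables exchanged by a non-initial mesh mutation. If the mutation of a seed~$(\B, \X)$ replaces~$x$ by~$x'$, we set~$\alpha_{x,x'}(y) := |b_{yx}|$ for~$y \in \X$ and~$\alpha_{x,x'}(y) := 0$ otherwise, and we record the linear dependence between the $\b{g}$-vectors of the two clusters as a wall relation~$\b{n}(x,x') \in \Z^\V$. We will see that both depend only on the pair~$\{x,x'\}$. Complete definitions are given in Section~\ref{sec:background}.

\begin{maintheorem}[{\cite[Sect.~2.2]{PPPP23}}]
Let~$\B_\circ$ be any skew-symmetrizable exchange matrix of finite type.
\begin{enumerate}[(i)]
\item The set~$\M$ has~$N-n$ elements, and $\b{n}(x,x') = \b{f}_x + \b{f}_{x'} - \sum_{y \in \V} \alpha_{x,x'}(y) \, \b{f}_y$ for~$\{x,x'\} \in \M$.
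\item These $N-n$ vectors form a basis of the lattice of integer relations between the $\b{g}$-vectors, and every wall relation is a non-negative integer combination of them.
\item The type cone of~$\Fan$ is simplicial, and its facets correspond to the pairs of~$\M$.
\item For any~$\b{\ell} \in \R_{>0}^\M$, the polytope
\[
R_{\b{\ell}} := \Big\{ \b{z} \in \R_{\ge 0}^\V \;\Big|\; \b{z}_x + \b{z}_{x'} - \sum_{y \in \V} \alpha_{x,x'}(y) \, \b{z}_y = \b{\ell}_{\{x,x'\}} \text{ for all } \{x,x'\} \in \M \Big\}
\]
is a generalized associahedron with normal fan~$\Fan$. Up to translation, every polytopal realization of~$\Fan$ arises from exactly one~$\b{\ell}$.
\end{enumerate}
\end{maintheorem}

In~(iv), the affine hull of~$R_{\b{\ell}}$ is identified with~$\R^n$ by the map~$\Psi$ of Section~\ref{sec:polytopes}, as in~\cite{PPPP23}.

\para{Background} (Section~\ref{sec:background})
All the results that we quote are stated in this section.

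\para{Minimal relations} (Section~\ref{sec:relations})
We prove uniqueness (Lemma~\ref{lem:uniqueness}), positivity (Lemma~\ref{lem:log}) and splitting (Lemma~\ref{lem:splitting}, which uses Lemma~\ref{lem:uniqueness}), and we deduce (i) and~(ii).

\para{Polytopal realizations} (Section~\ref{sec:polytopes})
Points~(iii) and~(iv) follow by linear algebra.

\section{Cluster fans and their type cones}
\label{sec:background}

\subsection{Cluster algebras and mesh mutations}

We write~$[a]_+ := \max(a,0)$. A (coefficient-free) \defn{seed}~$\Sigma = (\B, \X)$ consists of a \defn{cluster}~$\X$, which is a free generating set of the field~$\mathbb{Q}(x_1, \dots, x_n)$, and a skew-symmetrizable integer matrix~$\B = (b_{yx})_{y,x \in \X}$. We set~$b_{yx} := 0$ for~$y \notin \X$. The \defn{mutation} of~$\Sigma$ at~$x \in \X$ is the seed~$\Sigma' = (\B', \X')$ in which~$x$ is replaced by the variable~$x'$ given by
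\begin{equation}
\label{eq:exchange}
x x' = \prod_{y \in \X} y^{[b_{yx}]_+} + \prod_{y \in \X} y^{[-b_{yx}]_+}.
\end{equation}
The row and column of~$x'$ in~$\B'$ are opposite to those of~$x$ in~$\B$, and the remaining entries are $b'_{yz} = b_{yz} + \frac{1}{2}(|b_{yx}| b_{xz} + b_{yx} |b_{xz}|)$. We read exponents in columns as in~\cite{FZ07, NZ12}. The exponent~$|b_{yx}|$ is written~$|b_{xy}|$ in~\cite{PPPP23}.

We consider the seeds obtained by mutations from an initial seed~$(\B_\circ, \X_\circ)$ of \defn{finite type}, meaning that the union~$\V$ of their clusters is finite. Note that mutation commutes with~$(\B, \X) \mapsto (-\B, \X)$. The seeds~$(-\B, \X)$ therefore also form a finite type mutation class, with the same clusters.

\begin{definition}
The mutation of~$(\B, \X)$ at~$x$ is a \defn{mesh mutation ending at~$x$} if~$b_{yx} \ge 0$ (equivalently~$b_{xy} \le 0$) for all~$y \in \X$. It is \defn{non-initial} if~$x \notin \X_\circ$. We let~$\M$ be the set of pairs~$\{x,x'\}$ exchanged by the non-initial mesh mutations.
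\end{definition}

The mesh mutations said in~\cite{PPPP23} to start at a variable are the reverses of these, so they exchange the same pairs.

\subsection{Cluster fans and wall relations}

In finite type, the cluster complex does not depend on the coefficients~\cite[Thm.~1.13]{FZ03}. Each~$x \in \V$ thus has a counterpart in the cluster algebra with principal coefficients at the initial seed, whose degree is the \defn{$\b{g}$-vector}~$\b{g}(x) \in \Z^n$~\cite[Sect.~6]{FZ07}. The $\b{g}$-vectors of~$\X_\circ$ form the standard basis. We need only the following two properties, which hold for any choice of initial seed.

\begin{theorem}[{see~\cite[Sect.~4]{HPS18}}]
\label{thm:fan}
The $\b{g}$-vectors of each cluster form a basis of~$\Z^n$. The cones~$\R_{\ge0} \, \b{g}(\Y)$, where~$\Y$ ranges over the subsets of clusters, are distinct and form a complete simplicial fan~$\Fan$.
\end{theorem}

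In particular, any vector of~$\R^n$ has a unique \defn{cluster expansion}~$\sum_{y \in \V} a_y \, \b{g}(y)$, in which all~$a_y$ are non-negative and the variables~$y$ with~$a_y > 0$ lie in a common cluster.

\begin{theorem}[{\cite[Thm.~1.2 \& Prop.~1.3]{NZ12}}]
\label{thm:sign}
Each mutation has a \defn{sign}~$\varepsilon = \pm 1$, such that for the mutation of~$(\B, \X)$ replacing~$x$ by~$x'$:
\begin{enumerate}[(i)]
\item $\b{g}(x) + \b{g}(x') = \sum_{y} [-\varepsilon b_{yx}]_+ \, \b{g}(y)$,
\item the reverse mutation has sign~$-\varepsilon$,
\item if~$x$ is an initial variable, then~$\varepsilon = +1$.
\end{enumerate}
\end{theorem}

Here~$\varepsilon$ is the sign of the $\b{c}$-vector of~$x$ in~$(\B, \X)$. (The sign-coherence assumed in~\cite{NZ12} holds by~\cite{GHKK18}, see also~\cite[Sect.~2.3]{HPS18} for finite type.) Points~(i) and~(ii) are read from~\cite[Prop.~1.3]{NZ12}. For~(iii), the duality of~\cite[Thm.~1.2]{NZ12} says that~$\b{g}(x)$ has scalar product~$1$ with the corresponding $\b{c}$-vector for~$-\B_\circ^T$, whose sign is also~$\varepsilon$. If~$\b{g}(x)$ is a standard basis vector, this forces~$\varepsilon = +1$.

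\begin{definition}
A \defn{relation} is a vector~$\b{r} \in \Z^\V$ such that~$\sum_{y} \b{r}_y \, \b{g}(y) = 0$. Relations form a lattice~$L$ of rank~$N-n$. The \defn{wall relation} of a mutation as in Theorem~\ref{thm:sign} is
\[
\b{n}(x,x') := \b{f}_x + \b{f}_{x'} - \sum_{y} [-\varepsilon b_{yx}]_+ \, \b{f}_y \; \in L.
\]
\end{definition}

The sum in Theorem~\ref{thm:sign}\,(i) is the cluster expansion of~$\b{g}(x) + \b{g}(x')$. Hence~$\b{n}(x,x')$ depends only on the unordered pair~$\{x,x'\}$. This is the unique exchange relation property of~\cite{PPPP23}.

\subsection{Type cone}

Let~$\b{G}$ be the $N \times n$ matrix whose rows are the $\b{g}$-vectors. For~$\b{h} \in \R^\V$, let $P_{\b{h}} := \set{\b{p} \in \R^n}{\b{G}\b{p} \le \b{h}}$. Any polytope with normal fan~$\Fan$ has this form for a unique~$\b{h}$. These vectors~$\b{h}$ form the \defn{type cone}~$\TC$, which is called \defn{simplicial} if it is defined by~$N-n$ linearly independent strict linear inequalities. The wall-crossing criterion, valid for any complete simplicial fan, reads as follows for~$\Fan$.

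\begin{proposition}[{\cite[Lem.~2.1]{CFZ02}}]
\label{prop:wallCrossing}
A vector~$\b{h} \in \R^\V$ lies in~$\TC$ if and only if $\dotprod{\b{n}}{\b{h}} > 0$ for every wall relation~$\b{n}$.
\end{proposition}

\section{Minimal relations between $\b{g}$-vectors}
\label{sec:relations}

\subsection{Uniqueness of mesh mutations}

We first compare two mutations at the same variable. Point~(i) below shows in particular that~$\alpha_{x,x'}$ depends only on~$\{x,x'\}$.

\begin{lemma}
\label{lem:uniqueness}
Let~$(\B, \X)$ and~$(\tilde\B, \tilde\X)$ be two seeds containing~$x$, whose mutations at~$x$ replace it by~$x'$ and~$\tilde x'$ respectively.
\begin{enumerate}[(i)]
\item If~$x' = \tilde x'$, then~$b_{yx} = \tilde b_{yx}$ for all~$y \in \V$.
\item If both mutations are mesh mutations ending at~$x$, then~$x' = \tilde x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$\b{g}^+$ and~$\b{g}^-$ denote the $\b{g}$-vectors with respect to the initial seeds~$(\B, \X)$ and~$(-\B, \X)$. As~$x$ is initial in both cases, Theorem~\ref{thm:sign}\,(i) and~(iii) give
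\[
\b{g}^+(x) + \b{g}^+(x') = \sum_y [-b_{yx}]_+ \, \b{g}^+(y)
\qquad\text{and}\qquad
\b{g}^-(x) + \b{g}^-(x') = \sum_y [b_{yx}]_+ \, \b{g}^-(y),
\]
and the same equalities with~$\tilde x'$ and~$\tilde b_{yx}$ in place of~$x'$ and~$b_{yx}$. In case~(i), uniqueness of cluster expansions gives~$[\pm b_{yx}]_+ = [\pm \tilde b_{yx}]_+$ for both signs. In case~(ii), the first equality gives~$\b{g}^+(x') = -\b{g}^+(x) = \b{g}^+(\tilde x')$, so that~$x' = \tilde x'$.
\end{proof}

\subsection{Logarithms of cluster variables}

By~\eqref{eq:exchange}, each~$x \in \V$ is a subtraction-free expression in the initial variables, so it takes a positive value~$x(\b{1})$ when they are all set to~$1$. The \defn{weight} is the linear form~$w$ on~$\R^\V$ defined by~$w(\b{f}_x) := \log x(\b{1})$.

\begin{lemma}
\label{lem:log}
Every wall relation has positive weight.
\end{lemma}

\begin{proof}
Both monomials in~\eqref{eq:exchange} take positive values, so $x(\b{1}) \, x'(\b{1}) > \prod_y y(\b{1})^{[-\varepsilon b_{yx}]_+}$ for either sign~$\varepsilon$. Now take logarithms.
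\end{proof}

\subsection{Splitting along a rank two face}

The next lemma is the key step. The picture behind it is a polygon with at least five sides, in which the two neighbors of an edge~$e$ are parallel. The distance between them can be measured along~$e$, or along the chain of at least two edges that joins them on the other side. The proof works in the fan and needs no polytope.

\begin{lemma}
\label{lem:splitting}
Suppose that the mutation of~$(\B, \X)$ replacing~$x$ by~$x'$ has sign~$-1$, and that~$b_{yx} < 0$ for some~$y \in \X$. Then~$\b{n}(x,x') = \lambda_1 \b{n}_1 + \dots + \lambda_k \b{n}_k$, where~$k \ge 2$, the~$\b{n}_i$ are wall relations, and the~$\lambda_i$ are positive integers.
\end{lemma}

\begin{proof}
Let~$\Y := \X \ssm \{x,y\}$. Define a linear map~$\pi : \R^n \to \R^2$ on the basis~$\b{g}(\X)$ by
\[
\pi\b{g}(x) = (1,0), \qquad \pi\b{g}(y) = (0,-1), \qquad \pi\b{g}(z) = (0,0) \text{ for } z \in \Y.
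\]
By Theorem~\ref{thm:fan}, the cones of~$\Fan$ containing~$\b{g}(\Y)$ project to a complete simplicial fan of the plane. Its maximal cones correspond to the clusters~$\Y \cup \{u,v\}$, and for each of them~$\pi\b{g}(u)$ and~$\pi\b{g}(v)$ form a basis of~$\Z^2$.

Since~$\varepsilon = -1$ and~$[b_{yx}]_+ = 0$, Theorem~\ref{thm:sign}\,(i) gives~$\pi\b{g}(x') = (-1,0)$. Let
\[
x = v_0, \; v_1, \; \dots, \; v_k, \; v_{k+1} = x'
\]
be the variables labeling the rays of the planar fan in the closed upper half-plane, in counterclockwise order. Thus~$\Y \cup \{v_i, v_{i+1}\}$ is a cluster for~$0 \le i \le k$, and none of these clusters contains~$y$. We have~$k \ne 0$ since~$\pi\b{g}(x)$ and~$\pi\b{g}(x')$ are opposite. We have~$k \ne 1$ since otherwise the mutation of~$\Y \cup \{x, v_1\}$ would replace~$x$ by~$x'$, and Lemma~\ref{lem:uniqueness}\,(i) would give~$b_{yx} = 0$.

Let~$\lambda_i$ be the second coordinate of~$\pi\b{g}(v_i)$. Then~$\lambda_0 = \lambda_{k+1} = 0$, the other~$\lambda_i$ are positive integers, and~$\lambda_1 = 1$ because~$\pi\b{g}(v_0)$ and~$\pi\b{g}(v_1)$ form a basis of~$\Z^2$. For~$1 \le i \le k$, the wall relation $\b{n}_i := \b{n}(v_{i-1}, v_{i+1})$ has the form
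\[
\b{n}_i = \b{f}_{v_{i-1}} + \b{f}_{v_{i+1}} - a_i \, \b{f}_{v_i} + (\text{terms supported on } \Y).
\]
Applying~$\pi$ to this dependence between $\b{g}$-vectors gives~$\lambda_{i-1} + \lambda_{i+1} - a_i \lambda_i = 0$.

Now consider~$\b{r} := \sum_{i=1}^k \lambda_i \b{n}_i$. The coefficient of~$\b{f}_x$ in~$\b{r}$ is~$\lambda_1 = 1$, and for~$1 \le i \le k$ that of~$\b{f}_{v_i}$ is~$\lambda_{i-1} + \lambda_{i+1} - a_i \lambda_i = 0$. Since~$\b{f}_y$ does not appear in~$\b{n}(x,x')$, the relation~$\b{n}(x,x') - \b{r}$ is supported on~$\Y \cup \{x'\}$. The $\b{g}$-vectors of this set are linearly independent, so~$\b{n}(x,x') = \b{r}$.
\end{proof}

\subsection{Proof of points (i) and (ii) of the Main Theorem}

Let~$S$ be the set of variables at which some mesh mutation of sign~$-1$ ends. By Theorem~\ref{thm:sign}\,(iii), we have~$S \subseteq \V \ssm \X_\circ$. For~$x \in S$, the wall relation of such a mutation is
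\[
\b{m}(x) := \b{n}(x,x') = \b{f}_x + \b{f}_{x'} - \sum_y |b_{yx}| \, \b{f}_y,
\]
and it depends only on~$x$ by Lemma~\ref{lem:uniqueness}.

\para{Induction}
We claim that every wall relation~$\b{n}$ is a non-negative integer combination of the~$\b{m}(x)$ for~$x \in S$. As there are finitely many wall relations, we can argue by induction on the weight. By Theorem~\ref{thm:sign}\,(ii), the relation~$\b{n}$ comes from a mutation of sign~$-1$, say of~$(\B, \X)$ at~$x$. If~$b_{yx} \ge 0$ for all~$y$, then~$x \in S$ and~$\b{n} = \b{m}(x)$. Otherwise~$\b{n} = \lambda_1 \b{n}_1 + \dots + \lambda_k \b{n}_k$ as in Lemma~\ref{lem:splitting}. Since~$k \ge 2$ and all~$\lambda_i \ge 1$, Lemma~\ref{lem:log} gives~$w(\b{n}_i) < w(\b{n})$ for all~$i$, and the claim follows.

\para{Counting}
The wall relations generate~$L$. Indeed, by following mutations from the initial seed, each~$\b{f}_x$ is congruent modulo wall relations to an integer vector supported on~$\X_\circ$, and the only relation supported on~$\X_\circ$ is zero. By the claim, the family~$(\b{m}(x))_{x \in S}$ thus generates the lattice~$L$ of rank~$N-n$. Since~$|S| \le N-n$, it is a basis of~$L$ and~$S = \V \ssm \X_\circ$.

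Finally, the map~$x \mapsto \{x,x'\}$ from~$S$ to~$\M$ is injective because the vectors~$\b{m}(x) = \b{n}(x,x')$ are distinct. It is surjective by Lemma~\ref{lem:uniqueness}\,(ii), because~$S$ contains all non-initial variables. This proves (i) and~(ii). \qed

\begin{example}
We illustrate the splitting on the cyclic matrix of type~$C_3$
\[
\B_\circ = \begin{bmatrix} 0 & -1 & 2 \\ 1 & 0 & -2 \\ -1 & 1 & 0 \end{bmatrix},
\]
which is also an example in~\cite{PPPP23}. Take~$x = (x_1^2 + x_2^2)/x_3$ in the cluster~$\{x_1, x_2, x\}$, so that~$x' = x_3$. Lemma~\ref{lem:splitting} applies with~$y = x_1$ and~$\Y = \{x_2\}$. Here~$k = 3$, the exchange relations along the upper half-plane are~$v_0 v_2 = v_1^2 + 1$, $v_1 v_3 = x_2 v_2 + 1$ and~$v_2 v_4 = v_3^2 + 1$, and we obtain:
\[
\begin{array}{r|ccccc}
\text{variable} & v_0 = x & v_1 & v_2 & v_3 & v_4 = x_3 \\
\hline
\text{$\b{g}$-vector} & (0,2,-1) & (-1,1,0) & (-2,0,1) & (-1,0,1) & (0,0,1) \\
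\lambda_i & 0 & 1 & 2 & 1 & 0 \\
v_i(\b{1}) & 2 & 3 & 5 & 2 & 1
\end{array}
\]
The wall relation of~$\{x, x_3\}$ splits into three mesh relations:
\[
\b{f}_{v_0} + \b{f}_{v_4} - 2\b{f}_{x_2} = (\b{f}_{v_0} + \b{f}_{v_2} - 2\b{f}_{v_1}) + 2 \, (\b{f}_{v_1} + \b{f}_{v_3} - \b{f}_{v_2} - \b{f}_{x_2}) + (\b{f}_{v_2} + \b{f}_{v_4} - 2\b{f}_{v_3}).
\]
On weights, this reads~$\log 2 = \log\frac{10}{9} + 2 \log\frac{6}{5} + \log\frac{5}{4}$.
\end{example}

\section{Application to type cones and generalized associahedra}
\label{sec:polytopes}

It remains to translate (i) and~(ii) into geometry. This step is the same as in~\cite[Sect.~1]{PPPP23}, and we include it for completeness.

\begin{proof}[Proof of points (iii) and (iv) of the Main Theorem]
Let~$\b{K}$ be the $(N-n) \times N$ matrix with rows~$\b{n}(x,x')$ for~$\{x,x'\} \in \M$. These rows are wall relations, and by~(ii) every wall relation is a non-zero non-negative combination of them. Proposition~\ref{prop:wallCrossing} thus gives
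\[
\TC = \set{\b{h} \in \R^\V}{\b{K}\b{h} \in \R_{>0}^\M}.
\]
The rows of~$\b{K}$ are linearly independent, so this cone is simplicial and each row defines a facet. This proves~(iii).

The map~$\b{K} : \R^\V \to \R^\M$ is surjective. Its kernel is the image of~$\b{G}$, since~$\b{K}\b{G} = 0$ and~$\b{G}$ has rank~$n$. Given~$\b{\ell} \in \R_{>0}^\M$, choose~$\b{h}$ with~$\b{K}\b{h} = \b{\ell}$. Then~$P_{\b{h}}$ has normal fan~$\Fan$. The map $\Psi(\b{p}) := \b{h} - \b{G}\b{p}$ is an affine bijection from~$\R^n$ onto~$\set{\b{z}}{\b{K}\b{z} = \b{\ell}}$, and~$\Psi(\b{p}) \ge 0$ exactly when~$\b{p} \in P_{\b{h}}$. By~(i), it therefore sends~$P_{\b{h}}$ onto~$R_{\b{\ell}}$.

Conversely, any realization of~$\Fan$ is a polytope~$P_{\b{h}}$ with~$\b{K}\b{h} \in \R_{>0}^\M$, so it arises in this way. Two realizations~$P_{\b{h}}$ and~$P_{\b{h}'}$ are translates exactly when~$\b{h} - \b{h}'$ lies in the image of~$\b{G}$, that is, when~$\b{K}\b{h} = \b{K}\b{h}'$. This proves~(iv).
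\end{proof}

\begin{thebibliography}{GHKK18}

\bibitem[ABHY18]{ABHY18}
Nima Arkani-Hamed, Yuntao Bai, Song He, and Gongwang Yan.
\newblock Scattering forms and the positive geometry of kinematics, color and the worldsheet.
\newblock {\em J. High Energy Phys.}, (5):096, 2018.

\bibitem[AHL21]{AHL21}
Nima Arkani-Hamed, Song He, and Thomas Lam.
\newblock Cluster configuration spaces of finite type.
\newblock {\em SIGMA}, 17:092, 2021.

\bibitem[BCD$^+$18]{BCDMTY}
V\'eronique Bazier-Matte, Nathan Chapelier-Laget, Guillaume Douville, Kaveh Mousavand, Hugh Thomas, and Emine Y\i ld\i r\i m.
\newblock {ABHY} associahedra and {N}ewton polytopes of ${F}$-polynomials for finite type cluster algebras.
\newblock \texttt{arXiv:1808.09986}, 2018 (revised version).

\bibitem[CFZ02]{CFZ02}
Fr\'ed\'eric Chapoton, Sergey Fomin, and Andrei Zelevinsky.
\newblock Polytopal realizations of generalized associahedra.
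\newblock {\em Canad. Math. Bull.}, 45(4):537--566, 2002.

\bibitem[FZ03]{FZ03}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras. {II}. {F}inite type classification.
\newblock {\em Invent. Math.}, 154(1):63--121, 2003.

\bibitem[FZ07]{FZ07}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras. {IV}. {C}oefficients.
\newblock {\em Compos. Math.}, 143(1):112--164, 2007.

\bibitem[GHKK18]{GHKK18}
Mark Gross, Paul Hacking, Sean Keel, and Maxim Kontsevich.
\newblock Canonical bases for cluster algebras.
\newblock {\em J. Amer. Math. Soc.}, 31(2):497--608, 2018.

\bibitem[HLT11]{HLT11}
Christophe Hohlweg, Carsten Lange, and Hugh Thomas.
\newblock Permutahedra and generalized associahedra.
\newblock {\em Adv. Math.}, 226(1):608--640, 2011.

\bibitem[HPS18]{HPS18}
Christophe Hohlweg, Vincent Pilaud, and Salvatore Stella.
\newblock Polytopal realizations of finite type $\mathbf{g}$-vector fans.
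\newblock {\em Adv. Math.}, 328:713--749, 2018.

\bibitem[McM73]{McM73}
Peter McMullen.
\newblock Representations of polytopes and polyhedral sets.
\newblock {\em Geometriae Dedicata}, 2:83--99, 1973.

\bibitem[McM96]{McM96}
Peter McMullen.
\newblock Weights on polytopes.
\newblock {\em Discrete Comput. Geom.}, 15(4):363--388, 1996.

\bibitem[NZ12]{NZ12}
Tomoki Nakanishi and Andrei Zelevinsky.
\newblock On tropical dualities in cluster algebras.
\newblock In {\em Algebraic groups and quantum groups}, volume 565 of {\em Contemp. Math.}, pages 217--226. Amer. Math. Soc., 2012.

\bibitem[PPPP23]{PPPP23}
Arnau Padrol, Yann Palu, Vincent Pilaud, and Pierre-Guy Plamondon.
\newblock Associahedra for finite type cluster algebras and minimal relations between $\mathbf{g}$-vectors.
\newblock {\em Proc. Lond. Math. Soc.}, 127(3):513--588, 2023. \texttt{arXiv:1906.06861}.

\bibitem[PRW08]{PRW08}
Alexander Postnikov, Victor Reiner, and Lauren Williams.
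\newblock Faces of generalized permutohedra.
\newblock {\em Doc. Math.}, 13:207--273, 2008.

\end{thebibliography}

\end{document}
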